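\documentclass{amsart}
\usepackage{amssymb}
\title[Smooth Kossowski metrics]{Isometric realizations of smooth Kossowski metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R45; Secondary 53A05, 35M30.}
\keywords{wave front, Kossowski metric, isometric deformation, cuspidal edge,
swallowtail, cuspidal cross cap, symmetric positive system}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\e}{\boldsymbol{e}}
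\newcommand{\w}{\boldsymbol{w}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pmt}[1]{\begin{pmatrix}#1\end{pmatrix}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{abstract}
Honda, Naokawa, Umehara and Yamada, refining a theorem of Kossowski, realized
real analytic Kossowski metric germs as frontals in the Euclidean $3$-space.
They also gave criteria for the realization to be a wave front, a cuspidal edge,
a swallowtail or a cuspidal cross cap. We remove the real analyticity in all four
cases. More generally, we attach a number $K_*(p)\in[-\infty,\infty)$ to each
semi-definite point $p$ of a $C^\infty$ Kossowski metric, and realize the metric
near $p$ in the $3$-dimensional space form of any curvature $c>K_*(p)$.
This range of $c$ is optimal. In particular, a realization in the Euclidean
$4$-space always exists, whereas one in the $3$-space may fail to exist even if
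the Gaussian curvature is smooth and positive. Isometric deformations of
$C^\infty$ wave fronts are also constructed.
\end{abstract}
\maketitle

\section*{Introduction}

In this paper ``smooth'' means $C^\infty$, and real analyticity is assumed only
where it is mentioned.

A smooth map $f$ from a $2$-manifold $M^2$ into $\R^3$ is a \emph{frontal} if it
has a smooth unit normal vector field $\nu$. It is a \emph{wave front} if, in
addition, $(f,\nu)$ is an immersion. A singular point of $f$ is a \emph{cuspidal
edge}, a \emph{swallowtail} or a \emph{cuspidal cross cap} if the germ of $f$
there is right-left equivalent to
\[
 (u^2,u^3,v),\qquad (3u^4+u^2v,\,4u^3+2uv,\,v),\qquad (u,v^2,uv^3),
\]
respectively. At a singular point $p$ of rank one, the \emph{limiting normal
curvature} is $\kappa_\nu(p):=f_{uu}(p)\cdot\nu(p)/|f_u(p)|^2$, computed in
coordinates with $f_v(p)=0$. Frontals and $\kappa_\nu$ are defined in the same
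way in the simply connected space form $N^3(c)$ of curvature $c$.

Let $ds^2=E\,du^2+2F\,du\,dv+G\,dv^2$ be a smooth positive semi-definite metric.
We denote by $\Sigma$ the set of its \emph{semi-definite points}, at which it is
not positive definite. It is a \emph{Kossowski metric} if the following hold for
each $p\in\Sigma$:
\begin{itemize}
\item $EG-F^2=\lambda^2$ near $p$, where $\lambda$ is smooth and $d\lambda(p)\ne0$,
\item $E_v=2F_u$ and $G_u=G_v=0$ at $p$, in coordinates for which $\partial_v$ is
 a null vector at $p$.
\end{itemize}
The first fundamental forms of frontals with non-degenerate singular points are
of this kind. Near $p$, the set $\Sigma$ is a regular curve $\sigma(t)$ with
$\sigma(0)=p$, and it carries a null vector field $\eta(t)$. The point $p$ is of
\emph{type $A_2$} (resp.\ \emph{type $A_3$}) if $\det(\sigma',\eta)$ does not
vanish (resp.\ has a simple zero) at $t=0$.

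Let $K$ be the Gaussian curvature on $M^2\setminus\Sigma$, and set
$d\hat A:=\lambda\,du\wedge dv$. The \emph{Euler form} $\Omega:=K\,d\hat A$
extends smoothly across $\Sigma$, and $p$ is called \emph{parabolic} if
$\Omega(p)=0$. At a parabolic $A_2$ point, $\Omega'(p)$ denotes the derivative of
$\Omega$ along $\sigma$. By a \emph{realization} of $ds^2$ at $p$ we mean a smooth
map on a neighborhood of $p$ whose first fundamental form is $ds^2$.

Our starting point is the following theorem of Honda, Naokawa, Umehara and
Yamada. The existence at non-parabolic points is due to Kossowski \cite{K}.

\begin{fact}[{\cite[Theorem A and Proposition 4]{HNUY}}]\label{fact:HNUY}
A real analytic Kossowski metric is realized at each semi-definite point $p$ by a
real analytic frontal in $\R^3$ with $\kappa_\nu(p)\ne0$. Moreover, a frontal in
$\R^3$ with $\kappa_\nu(p)\neq 0$ realizing a smooth Kossowski metric is, at $p$,
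\begin{enumerate}
\item a wave front if and only if $\Omega(p)\ne0$,
\item a cuspidal edge if and only if $p$ is of type $A_2$ and $\Omega(p)\ne0$,
\item a swallowtail if and only if $p$ is of type $A_3$ and $\Omega(p)\ne0$,
\item a cuspidal cross cap if and only if $p$ is of type $A_2$, $\Omega(p)=0$
 and $\Omega'(p)\ne0$.
\end{enumerate}
\end{fact}

The existence part rests on the Cauchy--Kowalevski theorem, as do the related
results in \cite{NUY,HS,HNSUY}. We know of no earlier realization theorem for
smooth Kossowski metrics. The difficulty is that $K$ is unbounded and changes
sign in each of the cases (1)--(4), so that the equations to be solved are of
mixed type. We shall use the following invariant.

\begin{definition}
The \emph{lower curvature} at a semi-definite point $p$ is
\[
 K_*(p):=\inf_\gamma\ \lim_{t\to+0}K(\gamma(t)),
\]
where $\gamma$ runs over the regular curves that start at $p$ transversally to
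$\Sigma$.
\end{definition}

If the $1$-jet of $\Omega$ at $p$ is $K_0$ times that of $d\hat A$ for a real
number $K_0$, then $K_*(p)=K_0$. In all other cases $K_*(p)=-\infty$
(Lemma \ref{lem:lower}). Our main result is as follows.

\begin{introtheorem}\label{thm:A}
Let $p$ be a semi-definite point of a smooth Kossowski metric $ds^2$. If
$K_*(p)<0$, then $ds^2$ is realized at $p$ by a smooth frontal in $\R^3$ with
$\kappa_\nu(p)\ne0$. In particular, an arbitrary smooth Kossowski metric is
realized at a semi-definite point $p$, with $\kappa_\nu(p)\neq0$, by
\begin{enumerate}
\item a smooth wave front if and only if $\Omega(p)\ne0$,
\item a smooth cuspidal edge if and only if $p$ is of type $A_2$ and $\Omega(p)\ne0$,
\item a smooth swallowtail if and only if $p$ is of type $A_3$ and $\Omega(p)\ne0$,
\item a smooth cuspidal cross cap if and only if $p$ is of type $A_2$,
 $\Omega(p)=0$ and $\Omega'(p)\ne0$.
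\end{enumerate}
\end{introtheorem}

In view of Fact \ref{fact:HNUY}, one would like to drop the condition $K_*(p)<0$.
The next theorem shows that this is impossible, and that $K_*(p)$ is the exact
threshold for the curvature of the ambient space.

\begin{introtheorem}\label{thm:B}
The following two assertions hold.
\begin{enumerate}
\item Let $p$ be a semi-definite point of a smooth Kossowski metric. For every
 $c>K_*(p)$, the metric is realized at $p$ by a smooth frontal in $N^3(c)$ with
 $\kappa_\nu(p)\ne0$.
\item For each $K_0\in\R$, there is a smooth Kossowski metric with an $A_2$ point
 $p$ such that $K$ extends smoothly across $\Sigma$, $K_*(p)=K(p)=K_0$, and the
 metric has no realization at $p$ in $N^3(c)$ for any $c\le K_0$. The same holds
 for an $A_3$ point if only realizations with $\kappa_\nu(p)\ne0$ are considered.
\end{enumerate}
\end{introtheorem}

\begin{introcorollary}\label{cor:C}
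Every smooth Kossowski metric has a realization in $\R^4$ at each semi-definite
point $p$, and $4$ is the least dimension with this property. Moreover,
$K_*(p)<0$ holds if and only if all smooth Kossowski metrics with the same
$1$-jets of $d\hat A$ and $\Omega$ at $p$ have realizations in $\R^3$ at $p$.
\end{introcorollary}

\begin{remark}
Smooth Riemannian metrics without local isometric immersions into $\R^3$ were
recently constructed in \cite{OA} and \cite{LW}. Their curvatures vanish to
infinite order at the point in question. Theorem \ref{thm:B} does not use these
examples. For $K_0>0$ our metrics have positive curvature, so they are realizable
in $\R^3$ at every regular point, and the obstruction comes from $\Sigma$.
\end{remark}

We also obtain smooth counterparts of \cite[Theorem B and Corollary E]{HNUY}.

\begin{introtheorem}\label{thm:D}
Suppose that $K_*(p)<0$. Let $\gamma(t)$ be a regular curve such that
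$\gamma(0)=p$ and $\gamma'(0)$ is not null. For any smooth function germs
$\omega(t)$, $\mu(t)$ and any integer $n\ge0$, there is a realization $f$ in
$\R^3$ with $\kappa_\nu(p)\ne0$ such that $f\circ\gamma$ has normal curvature
$e^{\omega(t)}+O(t^{n+1})$ and torsion $\mu(t)+O(t^{n+1})$.
\end{introtheorem}

\begin{remark}
The error terms cannot be omitted. Suppose that $ds^2$ and $\gamma$ are real
analytic, that $\Omega(p)\ne0$, and that $\gamma$ is transversal to $\Sigma$. Then
one half of $\gamma$ lies in the region $K>0$, where every realization is real
analytic by elliptic regularity. So non-analytic data on this half are never
attained.
\end{remark}

\begin{introtheorem}\label{thm:E}
Suppose that $K_*(p)<0$. Let $f_0$ and $f_1$ be realizations of $ds^2$ at $p$ in
$\R^3$ with $\kappa_\nu(p)\ne0$, and let $T$ be a reflection of $\R^3$. Then
exactly one of $f_1$ and $T\circ f_1$ can be joined to $f_0$ by a family of such
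realizations which is continuous in the $C^\infty$-topology on a neighborhood of
$p$. If $f_0$ is a cuspidal edge, a swallowtail or a cuspidal cross cap, then so
is each member of the family.
\end{introtheorem}

By Theorems \ref{thm:D} and \ref{thm:E}, every smooth cuspidal edge, swallowtail
or cuspidal cross cap germ with $\kappa_\nu(p)\ne0$ can be deformed isometrically
so that $|\kappa_\nu(p)|$ takes any given positive value.

The existence proofs use Friedrichs' symmetric positive systems \cite{Fr}. These
were applied by Lin \cite{Lin} and Han \cite{Han} to Riemannian metrics whose
curvature changes sign cleanly. From Chen, Clelland, Slemrod, Wang and Yang
\cite{CCSWY}, who build on work of Moser and Tso, we take two ideas: a local
system can be extended to a global one, and positivity of the derivatives of its
coefficients gives estimates of all orders on a fixed domain. Their theorem
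requires this positivity in all directions, while we have it in only one. Han and
Khuri \cite{HK1,HK2} studied equations that change type along two crossing
curves, as ours does at a cuspidal cross cap. The $C^\infty$ result in \cite{HK2}
covers the model $\partial_y^2+(x^2-y^2)\partial_x^2$ but not
$\partial_y^2+(y^2-x^2)\partial_x^2$. Both configurations occur here, since the
metric dictates the degenerate direction. Our key observation is that $\lambda$
and $K\lambda$ appear in separate diagonal entries of a symmetric form of the
Codazzi equations. This allows us to treat all cases at once.

Section \ref{sec1} derives this symmetric system, and Section \ref{sec2} proves a
local existence theorem for such systems. Realizations and deformations are
constructed in Section \ref{sec3}, and the counterexamples in Section \ref{sec4}.
Section \ref{sec5} lists what is left open.

\section{Kossowski metrics and second fundamental data}\label{sec1}

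We fix a smooth Kossowski metric $ds^2$, a semi-definite point $p$ and a number
$c\in\R$.

\subsection{K-orthogonal coordinates}

\begin{fact}[{\cite[Section 2.1]{HNUY}}]
Let $\gamma$ be a smooth regular curve through $p$ whose velocity at $p$ is not
null. Then there are smooth coordinates $(u,v)$ centered at $p$, having $\gamma$
as the $u$-axis, such that
\[
 ds^2=\rho^2du^2+\ell^2dv^2,\qquad \rho>0,\quad \rho(u,0)=1,\quad \lambda=\rho\ell,
\]
and $\rho_v=0$ on $\Sigma$.
\end{fact}

Such coordinates are called \emph{K-orthogonal}. The null direction along
$\Sigma=\{\ell=0\}$ is $\partial_v$. Since $d\ell\ne0$ on $\Sigma$, the functions
\[
 \alpha:=-\rho_v/\ell,\qquad \beta:=\ell_u/\rho,\qquad \check K:=\alpha_v-\beta_u
\]
are smooth, and $\check K=K\lambda$ off $\Sigma$. Thus
$\Omega=\check K\,du\wedge dv$. We set
\[
 h:=\ell/\rho=\lambda/\rho^2,\qquad k:=\check K-c\lambda .
\]

\begin{lemma}\label{lem:lower}
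If $\check K(p)=0$ and $d\check K(p)=K_0\,d\lambda(p)$ for some $K_0\in\R$, then
$K_*(p)=K_0$. Otherwise $K_*(p)=-\infty$. If $c>K_*(p)$, then the K-orthogonal
coordinates and the sign of $\lambda$ can be chosen so that
\begin{equation}\label{eq:good}
 h_u(p)>0,\qquad\text{and either}\quad k(p)\ne0\quad\text{or}\quad k_u(p)<0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the limit of $K=\check K/\lambda$ along a curve with initial velocity
$X$, where $d\lambda(X)\ne0$. If $\check K(p)\ne0$, the limit is $-\infty$ for all
$X$ on one side of $\Sigma$. If $\check K(p)=0$, it is
$d\check K(X)/d\lambda(X)$, which takes all real values unless $d\check K(p)$ is a
multiple of $d\lambda(p)$. This proves the first two assertions.

If $c>K_*(p)$, the vectors $X$ for which the limit is less than $c$ form a
non-empty open set. We take a non-null one as the direction of the $u$-axis, and
choose the sign of $\lambda$ so that $\lambda_u(p)>0$. Since $k/\lambda=K-c$ has a
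negative limit along the positive $u$-axis, \eqref{eq:good} follows.
\end{proof}

\subsection{The Gauss and Codazzi equations}
For $c\ne0$, we regard $N^3(c)$ as a component of the quadric $x\cdot x=1/c$ in
the Euclidean or Lorentzian $4$-space. Consider the following equations for a map
$f$ into $N^3(c)$ and an orthonormal frame $(\e_1,\e_2,\nu)$ along it:
\begin{equation}\label{eq:frame}
\begin{aligned}
 f_u&=\rho\e_1, & f_v&=\ell\e_2,\\
 (\e_1)_u&=\alpha\e_2-A\nu-c\rho f,\qquad & (\e_1)_v&=\beta\e_2-B\nu,\\
 (\e_2)_u&=-\alpha\e_1-C\nu, & (\e_2)_v&=-\beta\e_1-D\nu-c\ell f,\\
 \nu_u&=A\e_1+C\e_2, & \nu_v&=B\e_1+D\e_2 .
\end{aligned}
\end{equation}
Their integrability conditions are
\begin{gather}
 B=hC,\qquad AD-BC=k,\label{eq:gauss}\\
 A_v-B_u=\beta C-\alpha D,\qquad C_v-D_u=\alpha B-\beta A.\label{eq:cod}
\end{gather}
The next lemma is a form of the fundamental theorem for frontals
(cf.\ \cite{K}, \cite{SUY2} and \cite[Section 3]{HNUY}).

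\begin{lemma}\label{lem:fund}
Every realization $f$ at $p$ in $N^3(c)$ is a frontal near $p$, and satisfies
\eqref{eq:frame} for a smooth solution $(A,B,C,D)$ of \eqref{eq:gauss} and
\eqref{eq:cod}. Conversely, a smooth solution and a value of $(f,\e_1,\e_2,\nu)$
at $p$ determine a unique realization. It satisfies $\kappa_\nu(p)=-A(p)$.
\end{lemma}

\begin{proof}
Since $f_v$ vanishes on $\Sigma$, the field $\e_2:=f_v/\ell$ is smooth. By
continuity, it forms an orthonormal pair with $\e_1:=f_u/\rho$. We complete this
pair by a unit normal $\nu$, and define $A,B,C,D$ by the last line of
\eqref{eq:frame}. The remaining equations are the Gauss formulas off $\Sigma$, and
so they hold everywhere. The converse is the Frobenius theorem. The last assertion
follows from $f_{uu}\cdot\nu=-\rho A$.
\end{proof}

The solutions of \eqref{eq:gauss} with $A>0$ are given by
\[
 A=\frac1\tau,\quad B=\frac{hm}{\tau},\quad C=\frac m\tau,\quad
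 D=k\tau+\frac{hm^2}{\tau}\qquad(\tau>0).
\]
Since $C=mA$ and $D=k\tau+mB$, we have
\begin{align*}
 \tau\{(C_v-D_u)-m(A_v-B_u)\}&=m_v-k\tau\tau_u-hm\,m_u-k_u\tau^2,\\
 -\tau^2(A_v-B_u)&=\tau_v-hm\,\tau_u+h\tau\,m_u+h_um\tau .
\end{align*}
Hence \eqref{eq:cod} is equivalent to the following system for $\w:=(\tau,m)^T$:
\begin{equation}\label{eq:sys}
 J\w_v+S_0\w_u=H_0(u,v,\w),\qquad
 J:=\pmt{0&1\\1&0},\quad S_0:=\pmt{-k\tau&-hm\\-hm&h\tau}.
\end{equation}
Here $H_0$ is smooth for $\tau>0$. Its explicit form will not be needed.

\section{Local solutions of symmetric systems}\label{sec2}

In this section, $J$ is a constant symmetric matrix with eigenvalues $1$ and $-1$.
We consider the system
\begin{equation}\label{eq:W}
 JW_y+S(x,y,W)W_x=H(x,y,W)
\end{equation}
for an $\R^2$-valued function $W$, where $S$ is symmetric. Let $\hat W$ be a smooth
$\R^2$-valued function on a fixed neighborhood of the origin, which need not be a
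solution, and let $S$ and $H$ be smooth near its graph. We allow $S$, $H$ and
$\hat W$ to depend smoothly on a parameter $a$ in a closed Euclidean ball $P$.

\begin{theorem}\label{thm:pde}
Suppose that $\frac{d}{dx}\big|_{x=0}S(x,0,\hat W(x,0))$ is positive definite for
each $a\in P$. Then, for any integer $n\ge0$ and any $\epsilon>0$, there are a
closed rectangle $Q$ centered at the origin and smooth solutions $W=W_a$ of
\eqref{eq:W} on $Q$ such that
\begin{enumerate}
\item $a\mapsto W_a$ is continuous in the $C^\infty$-topology,
\item $|\partial_x^j(W-\hat W)|<\epsilon$ on $Q$ for $0\le j\le n$,
\item $W=\hat W$ for each $a$ for which $\hat W$ solves \eqref{eq:W}.
\end{enumerate}
\end{theorem}

After an orthogonal change of $W$, we may assume that
$J=\operatorname{diag}(1,-1)$. All constants below are independent of $a$.

\subsection{Extension to a strip}
Take $r,\kappa>0$ so that $S$ and $H$ are defined at $(x,y,\hat W(x,y)+Z)$ for
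$|x|,|y|,|Z|\le3r$, and so that
\[
 \partial_x\bigl(S(x,y,\hat W(x,y))\bigr)\ge2\kappa I\qquad(|x|,|y|\le3r).
\]
In terms of $V:=W-\hat W$, the system \eqref{eq:W} reads
\[
 JV_y+S(x,y,\hat W+V)V_x+\Gamma(x,y,V)V=g_0(x,y),
\]
where $\Gamma$ and $g_0$ are smooth, and $g_0=0$ if $\hat W$ is a solution.

Let $\chi:\R\to[0,1]$ be a smooth function, supported in $(-2r,2r)$ and equal to
$1$ on $[-r,r]$. Let $\theta:\R\to[-3r,3r]$ be a smooth non-decreasing function,
equal to $x$ on $[-2r,2r]$ and constant near $\pm\infty$. We work on the strip
\[
 \Pi:=\R\times[-\delta,\delta]\qquad(0<\delta\le\min(r,1/2)).
\]
For a function $Z$ on $\Pi$ with $|Z|\le r$, we set
\begin{gather*}
 S_Z:=S\bigl(\theta(x),y,\hat W(\theta(x),y)+\chi(x)Z\bigr),\qquad
 \Gamma_Z:=\chi\,\Gamma(x,y,Z)+(1-\chi)I,\\
 L_Z:=J\partial_y+S_Z\partial_x+\Gamma_Z,\qquad g:=\chi g_0 .
\end{gather*}
As functions of $(x,y,Z)$, the coefficients have bounded derivatives of all
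orders. A solution of $L_VV=g$ gives a solution of \eqref{eq:W} on
$Q:=[-r,r]\times[-\delta,\delta]$. We impose on $V=(V^1,V^2)^T$ the boundary
conditions
\begin{equation}\label{eq:bc}
 V^1(x,-\delta)=0,\qquad V^2(x,\delta)=0 .
\end{equation}

Our norms involve only derivatives in $x$. Writing $\|\cdot\|$ for the norm of
$L^2(\Pi)$, we set, for integers $s$,
\begin{gather*}
 \|V\|_s^2:=\sum_{j=0}^s\|\partial_x^jV\|^2,\qquad
 [V]_s:=\sup_{|y|\le\delta}\|V(\cdot,y)\|_{H^s(\R)},\\
 N_s(V):=\|V\|_s+[V]_{s-1}.
\end{gather*}
By the Sobolev inequality on $\R$ and by $2\delta\le1$, we have
\begin{equation}\label{eq:norms}
\begin{gathered}
 \sup|\partial_x^jV|\le[V]_{j+1},\qquad N_{s-1}(V)\le2[V]_{s-1},\\
 N_s(V)\le\|\partial_x^sV\|+2[V]_{s-1}.
\end{gathered}
\end{equation}
Let $X^s$ be the Hilbert space with norm $\|\cdot\|_s$. Let $\D_s$ be the space of
all $V\in X^s$ that satisfy $V_y\in X^{s-1}$ and \eqref{eq:bc}. Let $\D$ be the
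space of all $V$ that satisfy \eqref{eq:bc} and have all their partial derivatives
in $L^2(\Pi)$. The elements of $\D$ are smooth, with bounded derivatives.

There are $\epsilon_0\in(0,\min(1,r)]$ and an integer $s_0\ge\max(7,n+1)$,
independent of $\delta$, such that
\begin{equation}\label{eq:pos}
 \bigl(s-\tfrac12\bigr)\partial_xS_Z+\tfrac12(\Gamma_Z+\Gamma_Z^T)\ge I
 \qquad(s\ge s_0,\ [Z]_2\le\epsilon_0).
\end{equation}
Indeed, for $|x|\le2r$ we have $\partial_xS_Z\ge\kappa I$ if $\epsilon_0$ is small,
and $\Gamma_Z$ is bounded. For $|x|\ge2r$ we have $\partial_xS_Z\ge0$ and
$\Gamma_Z=I$. We call $Z\in\D$ \emph{small} if $N_{s_0+1}(Z)\le\epsilon_0$.

\subsection{The linear problem}
The constants $C_0,C_1,\dots$ will be independent of $s$, $\delta$, $t$ and $Z$.
The letter $M_s$ denotes constants that depend only on $s$ and on an upper bound
for $N_{s-1}(Z)$.

\begin{lemma}\label{lem:est}
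Let $Z$ be small, $t\ge0$, $s\ge s_0$ and $V\in\D_{s+1}$. Then $\phi:=(L_Z+t)V$
satisfies
\begin{equation}\label{eq:high}
 N_s(V)\le C_1\bigl(\|\phi\|_s+[V]_2N_s(Z)\bigr)+M_sN_{s-1}(V).
\end{equation}
Moreover, there is $\delta_0>0$, independent of $Z$, $t$ and $V$, such that
\begin{equation}\label{eq:low}
 N_s(V)\le C_2\|\phi\|_s\qquad(s=s_0,\,s_0+1,\quad\delta\le\delta_0).
\end{equation}
\end{lemma}

\begin{proof}
The function $Y:=\partial_x^sV$ belongs to $\D_1$, and satisfies
\begin{equation}\label{eq:Y}
 JY_y+S_ZY_x+(s\,\partial_xS_Z+\Gamma_Z+t)Y=\partial_x^s\phi-R,
\end{equation}
where
\[
 R=\sum_{j=2}^s\binom sj(\partial_x^jS_Z)\,\partial_x^{s+1-j}V
  +\sum_{j=1}^s\binom sj(\partial_x^j\Gamma_Z)\,\partial_x^{s-j}V .
\]
We expand $R$ by the chain rule. The derivative $\partial_x^sZ$ occurs only for
$j=s$. There it is multiplied by $V_x$ or $V$ and by a coefficient independent of
$s$. Every other term is the product of a bounded function, one factor
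$\partial_x^iV$, and some factors $\partial_x^lZ$. The orders of these factors are
at most $s-1$, and their sum is at most $s+1$. We estimate one factor of highest
order in $L^2$. The others have order at most $(s+1)/2\le s-3$, so their suprema
are bounded by the norm $N_{s-1}$. Thus
\[
 \|R\|\le C_0[V]_2N_s(Z)+M_sN_{s-1}(V).
\]
By \eqref{eq:bc},
\[
 2\int_\Pi JY_y\cdot Y=\int_{\R}\bigl(Y^1(x,\delta)^2+Y^2(x,-\delta)^2\bigr)dx\ge0 .
\]
Since $S_Z$ is symmetric,
$2\int_\Pi S_ZY_x\cdot Y=-\int_\Pi(\partial_xS_Z)Y\cdot Y$. Taking the inner
product of \eqref{eq:Y} with $Y$ and using \eqref{eq:pos}, we obtain
\begin{equation}\label{eq:a}
 \|\partial_x^sV\|\le\|\phi\|_s+C_0[V]_2N_s(Z)+M_sN_{s-1}(V).
\end{equation}

Next, set $\psi:=(J\partial_y+t)V=\phi-S_ZV_x-\Gamma_ZV$. By \eqref{eq:bc},
\[
 V^1=\int_{-\delta}^ye^{-t(y-y')}\psi^1(x,y')\,dy',\qquad
 V^2=\int_y^\delta e^{-t(y'-y)}\psi^2(x,y')\,dy'.
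\]
Hence $[V]_{s-1}\le\sqrt{2\delta}\,\|\psi\|_{s-1}$. Estimating products as before
and enlarging $C_0$, we get
\begin{equation}\label{eq:b}
 [V]_{s-1}\le\sqrt{2\delta}\,\bigl(\|\phi\|_s+C_0\|\partial_x^sV\|
 +M_sN_{s-1}(V)\bigr).
\end{equation}
Now \eqref{eq:high} follows from \eqref{eq:norms}, \eqref{eq:a} and \eqref{eq:b}.
For $s=s_0$ and $s=s_0+1$ we have $N_s(Z)\le1$, so the same inequalities give
\[
 \|\partial_x^sV\|\le\|\phi\|_s+C_3[V]_{s-1},\qquad
 [V]_{s-1}\le C_3\sqrt\delta\,\bigl(\|\phi\|_s+[V]_{s-1}\bigr).
\]
These imply \eqref{eq:low} when $C_3\sqrt{\delta_0}\le1/2$.
\end{proof}

From now on we assume that $\delta\le\delta_0$.

\begin{lemma}\label{lem:lin}
If $Z$ is small, then $L_ZV=g$ has a unique solution $V\in\D$.
\end{lemma}

\begin{proof}
By \eqref{eq:low}, there is at most one solution in $\D_{s_0+1}$. So it suffices
to find a solution in $\D_s$ for each $s\ge s_0+1$. Indeed, these solutions then
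coincide, and the equation controls their derivatives in $y$.

The operator $\Lambda:=(1+\partial_x)^{s+1}$ is an isomorphism from $X^{s+1}$ onto
$L^2(\Pi)$. The commutator $[\Lambda,L_Z]$ is a differential operator in $x$ of
order at most $s+1$ with bounded coefficients. Hence
$\tilde L:=\Lambda L_Z\Lambda^{-1}$ differs from $L_Z$ by a bounded operator on
$L^2(\Pi)$. Let $\tilde L^*$ be its formal adjoint. If $t_1>0$ is large,
integration by parts gives $\|\psi\|\le\|(\tilde L^*+t_1)\psi\|$ for all compactly
supported smooth $\psi$ on $\Pi$ with $\psi^1(x,\delta)=\psi^2(x,-\delta)=0$.

Given $\phi\in X^{s+1}$, the Riesz representation theorem therefore yields
$Y\in L^2(\Pi)$ such that
\[
 \int_\Pi Y\cdot(\tilde L^*+t_1)\psi=\int_\Pi\Lambda\phi\cdot\psi
\]
for all such $\psi$. Then $(\tilde L+t_1)Y=\Lambda\phi$ in the sense of
distributions, so $Y_y$ belongs to $L^2([-\delta,\delta];H^{-1}(\R))$. Thus $Y$ has
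boundary values in $H^{-1}(\R)$, and the above identity shows that they satisfy
\eqref{eq:bc}. Consequently $V:=\Lambda^{-1}Y$ lies in $\D_{s+1}$ and solves
$(L_Z+t_1)V=\phi$.

Let $\mathcal B$ be the closure of $\D_{s+1}$ in the Banach space
$\{V\in\D_s\,;\,L_ZV\in X^s\}$ with the norm $\|V\|_s+\|L_ZV\|_s$. By
\eqref{eq:low}, \eqref{eq:high} and induction on $s$, the operators
$L_Z+t:\mathcal B\to X^s$ are bounded below, uniformly for $t\in[0,t_1]$. For
$t=t_1$ the image is closed and contains $X^{s+1}$, so it equals $X^s$. By the
method of continuity \cite[Theorem 5.2]{GT}, $L_Z:\mathcal B\to X^s$ is also
surjective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pde}}
Since $g$ is smooth and has compact support in $x$,
\[
 \epsilon_1:=C_2\sup_{a\in P}\|g\|_{s_0+1}=O(\sqrt\delta).
\]
For small $Z,Z'$ and for $V\in\D$, the estimate of products used in
Lemma \ref{lem:est} gives
\[
 \|(L_Z-L_{Z'})V\|_{s_0}\le C_4N_{s_0+1}(V)\,N_{s_0}(Z-Z').
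\]
We fix $\delta$ so that $\epsilon_1<\min(\epsilon,\epsilon_0)$,
$C_1\epsilon_1\le1/2$ and $C_2C_4\epsilon_1\le1/2$.

For small $Z$, let $\mathcal T(Z)\in\D$ be the solution of $L_ZV=g$. By
\eqref{eq:low}, we have $N_{s_0+1}(\mathcal T(Z))\le\epsilon_1$, so $\mathcal T(Z)$
is small. Applying \eqref{eq:low} to the identity
$L_Z(\mathcal T(Z)-\mathcal T(Z'))=(L_{Z'}-L_Z)\mathcal T(Z')$, we obtain
\begin{equation}\label{eq:contr}
 N_{s_0}\bigl(\mathcal T(Z)-\mathcal T(Z')\bigr)\le\tfrac12N_{s_0}(Z-Z').
\end{equation}
Set $V_0:=0$ and $V_{j+1}:=\mathcal T(V_j)$. This is a Cauchy sequence for
$N_{s_0}$. By \eqref{eq:high},
\[
 N_s(V_{j+1})\le\tfrac12N_s(V_j)+C_1\|g\|_s+M_sN_{s-1}(V_{j+1}).
\]
By induction on $s$, each $N_s(V_j)$ is bounded independently of $j$ and $a$. By
interpolation, $V_j$ converges for every $N_s$. The limit $V$ satisfies $L_VV=g$,
\eqref{eq:bc} and $N_{s_0+1}(V)\le\epsilon_1$. Solving the equation for $V_y$ and
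differentiating repeatedly, we see that $V\in\D$, and that each partial derivative
of $V$ is bounded independently of $a$. By \eqref{eq:contr}, $V$ is the only small
solution.

Set $W:=\hat W+V$ on $Q$. Then (2) follows from \eqref{eq:norms}, and (3) holds
because $V=0$ when $g=0$. Finally, let $a_i\to a$. By the Arzel\`a--Ascoli theorem,
any subsequence of the corresponding solutions has a further subsequence that
converges with all derivatives on compact subsets of $\Pi$. The limit obeys the
same bounds for all $N_s$, so it is the unique small solution for the parameter
$a$. This proves (1).\qed

\section{Isometric realizations and deformations}\label{sec3}

\subsection{Proofs of Theorem \ref{thm:A} and Theorem \ref{thm:B} (1)}
Suppose that $c>K_*(p)$, and fix K-orthogonal coordinates satisfying
\eqref{eq:good}.

\begin{proposition}\label{prop:solve}
Let $\hat\w_a=(\hat\tau,\hat m)^T$ $(a\in P)$ be a smooth family of functions with
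$\hat\tau>0$ on a neighborhood of $p$. For any $n\ge0$ and $\epsilon>0$, there are
smooth solutions $\w_a$ of \eqref{eq:sys} with $\tau>0$ on a common neighborhood
of $p$, depending continuously on $a$ in the $C^\infty$-topology, such that
\[
 |\partial_u^j(\w_a-\hat\w_a)(p)|<\epsilon\qquad(0\le j\le n).
\]
Moreover, $\w_a=\hat\w_a$ whenever $\hat\w_a$ solves \eqref{eq:sys}.
\end{proposition}

\begin{proof}
With constants $c_1,c_2$ to be chosen, we set
\[
 \w=\Theta W,\qquad \Theta:=\operatorname{diag}(e^{c_1u},e^{-c_1u}),\qquad
 x=(1+c_2v)u,\qquad y=v .
\]
We multiply \eqref{eq:sys} by $\Theta$ from the left. Since $\Theta J\Theta=J$, the
result has the form \eqref{eq:W} with
\[
 S=(1+c_2v)\,\Theta S_0\Theta+c_2uJ .
\]
Set $\hat W:=\Theta^{-1}\hat\w_a$. Since $x=u$ on the line $y=0$ and $h(p)=0$, we
have
\[
 \frac{d}{dx}\bigg|_{x=0}S(x,0,\hat W(x,0))
 =\pmt{-(k\hat\tau)_u-2c_1k\hat\tau& c_2-h_u\hat m\\ c_2-h_u\hat m& h_u\hat\tau},
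\]
where the right-hand side is evaluated at $p$. We take $c_2:=h_u(p)\hat m(p)$,
which depends smoothly on $a$. Then this matrix is diagonal, and its second entry
is positive by \eqref{eq:good}. If $k(p)=0$, its first entry is
$-k_u(p)\hat\tau(p)>0$. If $k(p)\ne0$, we choose $c_1$ with $-c_1k(p)$ so large that
the first entry is positive for all $a\in P$.

So Theorem \ref{thm:pde} applies. Since $P$ is compact, we obtain the assertion,
including $\tau>0$, by decreasing $\epsilon$ and shrinking the neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} (1)]
Apply Proposition \ref{prop:solve} to the constant function $\hat\w=(1,0)^T$. We
obtain a smooth solution of \eqref{eq:gauss} and \eqref{eq:cod} with $A>0$, and
Lemma \ref{lem:fund} gives the desired frontal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is the case $c=0$ of Theorem \ref{thm:B} (1). If
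$\Omega(p)\ne0$, then $K_*(p)=-\infty$ by Lemma \ref{lem:lower}. If $\Omega(p)=0$
and $\Omega'(p)\ne0$, then $d\check K(\sigma'(0))\ne0$ while
$d\lambda(\sigma'(0))=0$, and again $K_*(p)=-\infty$. Thus a realization with
$\kappa_\nu(p)\ne0$ exists under each of the conditions in (1)--(4). The criteria
in Fact \ref{fact:HNUY} complete the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:D} and \ref{thm:E}}
In this subsection $c=0$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
We may assume that $t$ is the arc-length parameter. We first construct a formal
realization, following \cite[Section 4]{HNUY}. Take K-orthogonal coordinates with
$\gamma(u)=(u,0)$, and let $\nu=\e_1\times\e_2$. By \eqref{eq:frame}, the normal
curvature and the torsion of $f(u,0)$ are
\[
 -A\qquad\text{and}\qquad -C+\frac{A\alpha_u-\alpha A_u}{A^2+\alpha^2}.
\]
So $\omega$ and $\mu$ prescribe the Taylor series of $A(u,0)$ and $C(u,0)$, with
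$A(p)\ne0$. After eliminating $B$ and $D$ by \eqref{eq:gauss}, we can solve
\eqref{eq:cod} recursively in formal power series. Integrating \eqref{eq:frame}, we
obtain a formal power series $\tilde f$ at $p$, with a formal unit normal
$\tilde\nu$. It induces the Taylor series of $ds^2$, and has the prescribed normal
curvature and torsion to infinite order. These properties do not depend on the
coordinates.

We now pass to coordinates satisfying \eqref{eq:good}, and set
$\e_1:=\tilde f_u/\rho$. The ring of formal power series is an integral domain, so
$\tilde f_v=\ell\e_2$ holds for one of the choices $\e_2=\pm\tilde\nu\times\e_1$.
We thus obtain a formal solution of \eqref{eq:frame} in the new coordinates. Its
second fundamental form at $p$ is $-A(p)\,du^2$, which is not zero. Choosing
$\nu=\pm\tilde\nu$ so that $A(p)>0$, we get a formal solution $\tilde\w$ of
\eqref{eq:sys}.

Let $\w_*(u)$ be the Taylor polynomial of degree $n+2$ of $\tilde\w(u,0)$. Let $P$
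be a small closed ball about $0$ in the space of $\R^2$-valued polynomials $a(u)$
of degree at most $n+2$. We apply Proposition \ref{prop:solve} to
$\hat\w_a:=\w_*+a$, with $n+2$ in place of $n$. Let $\mathcal E(a)$ be the Taylor
polynomial of degree $n+2$ of $(\hat\w_a-\w_a)(u,0)$. If $\epsilon$ is small, then
$\mathcal E$ is a continuous map of $P$ into itself, and has a fixed point $a$ by
Brouwer's theorem. For this $a$, the Taylor polynomial of $\w_a(u,0)$ is $\w_*$. By
\eqref{eq:sys}, $\w_a$ and $\tilde\w$ then have the same $(n+2)$-jet at $p$.

Integrating \eqref{eq:frame} for $\w_a$ with the initial values of the formal
solution, we obtain a realization whose $(n+3)$-jet is that of $\tilde f$, with a
unit normal whose $(n+3)$-jet is that of $\tilde\nu$. It has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
We use coordinates satisfying \eqref{eq:good}, and take $\nu=\e_1\times\e_2$ for
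each realization. Since $\e_1=f_u/\rho$ and $\e_2(p)=f_{uv}(p)/\ell_u(p)$, the
number $A(p)$ depends continuously on the $2$-jet of $f$. So its sign is constant
along any family as in the statement. This sign is reversed when $f$ is replaced
by $T\circ f$. Hence at most one of $f_1$ and $T\circ f_1$ can be joined to $f_0$.

It remains to join $f_0$ and $f_1$ when their signs agree. Applying $T$ to both if
necessary, we may assume that $A>0$ for both. Let $\w_0$ and $\w_1$ be the
corresponding solutions of \eqref{eq:sys}. Proposition \ref{prop:solve}, applied to
\[
 \hat\w_a:=(1-a)\w_0+a\w_1\qquad(0\le a\le1),
\]
gives a continuous path of solutions from $\w_0$ to $\w_1$. The values of
$(f,\e_1,\e_2,\nu)$ at $p$ for $f_0$ and $f_1$ can also be joined by a path, since
both frames are positively oriented. Integrating \eqref{eq:frame}, we obtain the
desired family. The last assertion follows from Fact \ref{fact:HNUY}.
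\end{proof}

\begin{remark}
The analytic statement \cite[Corollary E]{HNUY} does not distinguish $f_1$ from
$T\circ f_1$. The first part of the proof shows that the distinction is necessary
when the first fundamental form is kept fixed.
\end{remark}

\section{Kossowski metrics without realizations}\label{sec4}

\subsection{An obstruction at $A_2$ semi-definite points}
Suppose that $K$ extends smoothly across a curve of $A_2$ points and $K>c$. We
shall see that a realization with $\kappa_\nu\ne0$ consists of two convex sheets
with the same Cauchy data along their common edge, which is an overdetermined
situation. The use of unique continuation around a sequence of discs is modeled on
the proof of non-solvability of the Mizohata operator $\partial_v+iv\partial_u$ in
\cite{Ni}.

\begin{definition}
Let $q\in\Sigma$. A smooth function $b\ge0$ is a \emph{one-sided perturbation at
$q$} if there are pairwise disjoint closed discs $\Delta_1,\Delta_2,\dots$, lying
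strictly on one side of $\Sigma$ and converging to $q$, such that $b$ vanishes
outside their union but does not vanish identically on any of them.
\end{definition}

Such functions are obtained by summing bump functions with rapidly decreasing
coefficients.

\begin{proposition}\label{prop:obst}
Let $q$ be an $A_2$ point of a smooth Kossowski metric. Suppose that $K=K_1+b$ at
the regular points near $q$, where $K_1>c$ is a constant and $b$ is a one-sided
perturbation at $q$. Then the metric has no realization at $q$ in $N^3(c)$ with
$\kappa_\nu(q)\ne0$.
\end{proposition}

\begin{proof}
Suppose that $f$ is such a realization. In K-orthogonal coordinates at $q$, both
$h$ and $k=(K-c)\lambda$ vanish on $\Sigma$. Since $A\ne0$, \eqref{eq:gauss} gives
$B=D=0$ on $\Sigma$. So the derivative of $(f,\nu)$ in the null direction vanishes
along $\Sigma$.

Take coordinates $(X_1,X_2,X_3)$ on $N^3(c)$ centered at $f(q)$, in which geodesics
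are straight lines and the plane $X_3=0$ is perpendicular to $\nu(q)$. The second
fundamental form of a graph $X_3=z(X)$, where $X=(X_1,X_2)$, is the Hessian
$\nabla^2z$ multiplied by the normal component of $\partial/\partial X_3$. Hence
the Gauss equation of a graph has the form
\begin{equation}\label{eq:MA}
 \det\nabla^2z=(K-c)\,\Psi(X,z,\nabla z),
\end{equation}
where $\Psi$ is a positive smooth function.

Write $f=(\pi,z)$, where $\pi$ takes values in the $X$-plane. The Jacobian of $\pi$
is $\lambda$ times a nowhere vanishing function, and the kernel of $d\pi$ at $q$ is
transversal to $\Sigma$. So $\pi$ is a fold. By Whitney's theorem \cite{W2}, there
are smooth coordinates $(x,y)$ centered at $q$ and $(x,t)$ centered at $X=0$ in
which $\pi(x,y)=(x,y^2)$. We may assume that the discs lie in $\{y>0\}$.

We have $dz=P_1\,dx+P_2\,d(y^2)$, where the slopes $P_1,P_2$ of the plane
$\nu^\perp$ are smooth functions of $(f,\nu)$. Thus $z_y=2yP_2$, and $(P_2)_y=0$ for
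$y=0$. It follows that $z_y=z_{yyy}=0$ for $y=0$. A smooth even function of $y$ is
a smooth function of $y^2$ (see \cite{W1}), and so
\[
 z=z_0(x,y^2)+y^5z_1(x,y^2)
\]
with smooth $z_0$ and $z_1$. The images of $\{\pm y\ge0\}$ are therefore the graphs
of
\[
 z_\pm:=z_0\pm t^{5/2}z_1\qquad(t\ge0).
\]
These functions are of class $C^2$ up to $t=0$. They satisfy \eqref{eq:MA} with
$K=K_1+\tilde b$ and $K=K_1$, respectively, where $\tilde b(x,t):=b(x,\sqrt t)$.
Since $b=0$ for $y\le0$, the function $\tilde b$ vanishes to infinite order along
$t=0$. The common Hessian of $z_\pm$ at $X=0$ is definite, because $K_1>c$.
Reversing $X_3$ if necessary, we may assume that it is positive definite.

Subtracting the two equations, we find that $\zeta:=z_+-z_-$ satisfies
\begin{equation}\label{eq:ell}
 \mathcal L\zeta:=\sum a^{ij}\zeta_{X_iX_j}+\sum a^i\zeta_{X_i}+a^0\zeta
 =\tilde b\,\Psi(X,z_+,\nabla z_+).
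\end{equation}
Here $(a^{ij})$ is the cofactor matrix of $\nabla^2z_0$, which is positive definite
near $X=0$. The coefficients $a^i$ and $a^0$ are smooth functions of
$(X,z_\pm,\nabla z_\pm)$.

We claim that $z_1$ vanishes to infinite order along $t=0$. Otherwise
$\zeta=t^{j+5/2}z_2$ for some integer $j\ge0$ and some smooth $z_2$ with
$z_2(x_0,0)\ne0$ for some $x_0$. By ellipticity,
$t^{-j-1/2}\mathcal L\zeta(x_0,t)$ then has a non-zero limit as $t\to+0$. This
contradicts \eqref{eq:ell}, and the claim follows. We set $z_\pm:=z_0$ and
$\tilde b:=0$ for $t<0$. Then $\zeta$ and the coefficients of $\mathcal L$ are
smooth on a full neighborhood $O$ of $X=0$, and \eqref{eq:ell} holds on $O$.

For a large constant $M$, the function $\phi:=1-M|X|^2$ satisfies $\phi>0$ and
$\mathcal L\phi<0$ near $X=0$. We shrink $O$ so that these inequalities hold on
$O$, and so that $O$ is connected and contains each disc $\pi(\Delta_j)$ that it
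meets. This is possible because the discs are disjoint and converge to $0$. Then
\[
 O':=O\setminus\Bigl(\{0\}\cup\bigcup_j\pi(\Delta_j)\Bigr)
\]
is open and connected. On $O'$ we have $\mathcal L\zeta=0$, and $\zeta=0$ for $t<0$.
A solution of a second order elliptic equation with smooth real coefficients on a
connected open set vanishes identically if it vanishes on a non-empty open subset
\cite{Ar}. Hence $\zeta=0$ on $O'$.

Finally, take a disc $\pi(\Delta_j)\subset O$ and a connected neighborhood $O_j$ of
it contained in $O'\cup\pi(\Delta_j)$. The function $\zeta/\phi$ has compact
support in $O_j$, so it attains a non-negative maximum there. It is a subsolution
for the elliptic operator $w\mapsto\mathcal L(\phi w)$, whose coefficient of order
zero is negative. By the strong maximum principle \cite[Theorem 3.5]{GT}, it is
constant, and so $\zeta=0$ on $O_j$. By \eqref{eq:ell}, $b$ then vanishes on
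$\Delta_j$, a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:B} (2) and Corollary \ref{cor:C}}

\begin{proof}[Proof of Theorem \ref{thm:B} (2)]
Let $p$ be the origin of the $uv$-plane. Let $\Sigma$ be the line $v=0$ in the
$A_2$ case, and the parabola $u=v^2$ in the $A_3$ case. Take pairwise disjoint
discs $U_i$ converging to $p$, whose closures do not contain $p$, with centers
$q_i\in\Sigma$. Let $\chi_i\ge0$ be a smooth function equal to $1$ near $q_i$, and
let $b_i$ be a one-sided perturbation at $q_i$, both with compact support in $U_i$.
If the numbers $\epsilon_i>0$ decrease fast enough, then
\[
 K:=K_0+\sum_i\epsilon_i(\chi_i+b_i)
\]
is smooth. Let $\lambda$ be the solution of $\lambda_{uu}+K\lambda=0$ with
\[
 \begin{cases}
 \lambda(0,v)=v,\quad\lambda_u(0,v)=0&\text{in the $A_2$ case},\\
 \lambda(v^2,v)=0,\quad\lambda_u(v^2,v)=1&\text{in the $A_3$ case}.
 \end{cases}
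\]
In both cases $\lambda$ is smooth, vanishes on $\Sigma$, and satisfies
$d\lambda(p)\ne0$. Hence
\[
 ds^2:=du^2+\lambda^2dv^2
\]
is a Kossowski metric near $p$, with semi-definite set $\Sigma$ and null direction
$\partial_v$. The point $p$ has the required type, and the points $q_i$ are of type
$A_2$. The Gaussian curvature is $K$, so $K_*(p)=K_0$.

Let $c\le K_0$, and let $f$ be a realization at $p$ in $N^3(c)$. For large $i$,
Proposition \ref{prop:obst} applies at $q_i$ with $K_1=K_0+\epsilon_i$, and gives
$A(q_i)=0$. By continuity $\kappa_\nu(p)=0$, which settles the $A_3$ case.

In the $A_2$ case we have $\alpha=0$, and $\beta=\lambda_u$ and $B=\lambda C$ vanish
on the $u$-axis. So $A_v=0$ there, by \eqref{eq:cod}. Differentiating
$AD-\lambda C^2=(K-c)\lambda$ with respect to $v$, we obtain
\[
 AD_v=(K-c+C^2)\lambda_v\qquad\text{on the $u$-axis}
\]
(compare \cite[Theorem 3.1]{SUY1}). The right-hand side is not zero at $q_i$, which
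contradicts $A(q_i)=0$. So no realization exists.
\end{proof}

\begin{remark}
For $K_0=1$, the metric in the $A_2$ case has the same Taylor series at $p$ as
$du^2+v^2\cos^2u\,dv^2$, which is induced by a fold map into the unit sphere.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Lemma \ref{lem:lower}, we can take $c>\max(0,K_*(p))$. Then
Theorem \ref{thm:B} (1) gives a realization in a round sphere of $\R^4$. By
Theorem \ref{thm:B} (2), $\R^3$ does not suffice.

The number $K_*(p)$ depends only on the $1$-jets of $d\hat A$ and $\Omega$. So if
it is negative, Theorem \ref{thm:A} applies to all metrics with these jets. If
$K_*(p)=K_0\ge0$, take the $A_2$ example of Theorem \ref{thm:B} (2) for this $K_0$.
After a linear change of coordinates, its form $d\hat A$ has the given $1$-jet. By
Lemma \ref{lem:lower}, so does its Euler form. This metric has no realization in
$\R^3$.
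\end{proof}

\section{Remaining problems}\label{sec5}

Corollary \ref{cor:C} shows that Theorem \ref{thm:A} is the best possible criterion
in terms of the $1$-jets of $d\hat A$ and $\Omega$. It does not decide whether an
individual metric with $K_*(p)\ge0$ can be realized, and higher jets may give
further sufficient conditions. For example, Honda and Saji \cite{HS} realize real
analytic metrics as $5/2$-cuspidal edges at $A_2$ points where $K$ extends smoothly
and $dK(\eta)\ne0$. Theorem \ref{thm:A} covers smooth metrics of this kind only
when $K(p)<0$.

\begin{question}
Does such a smooth metric have a realization in $\R^3$ when $K(p)\ge0$?
\end{question}

The remark following Theorem \ref{thm:D} concerns curves transversal to $\Sigma$,
and says nothing about $\Sigma$ itself.

\begin{question}
At a non-parabolic $A_2$ point of a smooth Kossowski metric, is every positive
smooth function germ on $\Sigma$ the limiting normal curvature of some realization?
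\end{question}

\end{document}
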